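\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ex}[1]{\exists^{\equiv #1}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\title{Short Proofs for Modular Counting over\\ 3-Element and Conservative Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
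\maketitle

\begin{abstract}
For a fixed relational structure $\cH$ and a prime $p$, the problem $\#_p\CSP(\cH)$ asks for the number of homomorphisms from an input structure to $\cH$, modulo $p$. Bulatov and Kazeminia proved classification theorems for this problem on conservative and on 3-element structures. Their proof uses automorphisms of $\cH^3$, tables of terms found by computer, and the dichotomy for counting graph homomorphisms modulo $p$.

We give a short proof of both theorems that needs none of these. We quote only two results: the decision algorithm for Mal'tsev constraints, and the hardness of counting weighted independent sets in bipartite graphs modulo $p$. The same argument extends the hardness theorem to all structures with at most $p$ elements. We also correct, in one case, the definition of the reduced structure that appears in the 3-element theorem.
\end{abstract}

\section{Introduction}

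\subparagraph*{The Constraint Satisfaction Problem.}
An instance of the Constraint Satisfaction Problem $\CSP(\cH)$ is a finite set of variables with constraints that use the relations of a fixed finite structure $\cH$. The question is whether some assignment satisfies all the constraints. The problem of counting such assignments exactly was classified by Bulatov \cite{Bul13} and by Dyer and Richerby \cite{DR13}. The first step of that classification is a theorem of Bulatov and Dalmau \cite{BD07}: counting is hard unless $\cH$ has a Mal'tsev polymorphism.

\subparagraph*{Modular counting.}
In $\#_p\CSP(\cH)$ solutions are counted modulo a prime $p$. This problem lies in $\#_pP$, the class of $\#P$ functions reduced modulo $p$ \cite{Fab08}. Since the witnesses of an existential quantifier can cancel modulo $p$, such quantifiers no longer give reductions. Their substitute is the quantifier ``for a number of values not divisible by $p$'' \cite{KB25}. The relations obtained from $\cH$ by this quantifier and conjunction form the set $\ang\cH_p$, and the unary ones are called \emph{$p$-subalgebras}. A structure is \emph{$p$-conservative} if all subsets of its domains are $p$-subalgebras.

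Throughout the paper we keep the standing convention of \cite{BK26} that \emph{structures contain all constant relations}. Every problem $\#_p\CSP(\cH)$ is equivalent to one of this kind \cite{KB25}.

\subparagraph*{Existing results.}
Faben \cite{Fab08} classified the 2-element structures. The study of graphs was begun by Faben and Jerrum \cite{FJ15} and completed by Bulatov and Kazeminia \cite{BK22}. For general structures, a parity algorithm was given in \cite{KB25}. Bulatov and Kazeminia then proved the two theorems that are the subject of this paper.

\begin{theorem}[\cite{BK26}, Theorem 1.2]\label{the:conservative}
Let $p$ be a prime and let $\cH$ be $p$-conservative. Then $\#_p\CSP(\cH)$ is $\#_pP$-hard unless $\ang\cH_p$ has a Mal'tsev polymorphism. If it has one and $p=2$, the problem is solvable in polynomial time.
\end{theorem}

A \emph{$p$-automorphic polynomial} of $\cH$ is a binary polymorphism $f$ such that each map $f(a,\cdot)$ is a permutation of order $1$ or $p$, and not all these maps are the identity. On a 3-element set, $f$ determines a multi-sorted structure $\cH^f$ whose domains have at most two elements; see Section~\ref{sec:reduce}.

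\begin{theorem}[\cite{BK26}, Theorem 1.3]\label{the:three}
Let $p$ be a prime and let $\cH$ be a single-sorted structure with three elements.
\begin{enumerate}
\item[(1)] Suppose $f$ is a $p$-automorphic polynomial of $\cH$. Then $\#_p\CSP(\cH)$ is solvable in polynomial time if $\ang{\cH^f}_p$ has a Mal'tsev polymorphism, and is $\#_pP$-complete otherwise.
\item[(2)] Suppose $\cH$ has no $p$-automorphic polynomial. Then $\#_p\CSP(\cH)$ is $\#_pP$-complete unless $\ang\cH_p$ has a Mal'tsev polymorphism. If it has one and $p=2$, the problem is solvable in polynomial time.
\end{enumerate}
\end{theorem}

The proofs in \cite{BK26} start from the relation listing all ternary polymorphisms and eliminate its coordinates one at a time. The gadgets for this come from M\"obius inversion and an analysis of the automorphisms of $\cH^3$. For three elements the analysis takes six tables with about a hundred terms found by computer. Further case analyses then lead to a binary relation, to which the graph dichotomy of \cite{BK22} is applied.

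\subparagraph*{Our contribution.}
We derive all the hardness statements from one property of unary relations. Say that $\cH$ \emph{has $p$-transversals} if, for all pairwise disjoint nonempty subsets $B_1,\dots,B_k$ of one of its domains, there is a $p$-subalgebra $T$ such that
\[
|T\cap B_j|\not\equiv0\pmod p\qquad\text{for } j=1,\dots,k.
\]
We call $T$ a \emph{transversal} of these sets.

\begin{theorem}\label{the:hard}
If $\cH$ has $p$-transversals and $\ang\cH_p$ has no Mal'tsev polymorphism, then $\#_p\CSP(\cH)$ is $\#_pP$-complete.
\end{theorem}

The idea is that the distinct fibres of a rectangular relation are disjoint, so a transversal lets a modular quantifier act as an ordinary one. If all relations in $\ang\cH_p$ are rectangular, we therefore get closure under projections, and then a Mal'tsev polymorphism. Otherwise a smallest non-rectangular relation encodes independent sets.

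Conservative structures have $p$-transversals, and so do all structures with at most $p$ elements. A 3-element structure can lack them only if $p=2$ and it has at most one 2-element 2-subalgebra. We show that these are exactly the 3-element structures with a $p$-automorphic polynomial (Proposition~\ref{pro:exist}). A parity count and an induction on arity prove this, and they replace the tables of \cite{BK26}.

The definition of $\cH^f$ needs one correction. The construction in \cite{BK26} splits off one element $a$ for which $f(a,\cdot)$ is not the identity, whereas we split off all such elements. The two agree under the hypothesis that the hardness proof in \cite{BK26} relies on. Where they differ, the problem is always tractable, although the original construction can make Theorem~\ref{the:three}(1) declare it hard; see Remark~\ref{rem:definition}.

The algorithms use the ideas of \cite{KB25,BK26}. We include short proofs for them too, so that no result of those papers is needed.

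\section{Preliminaries}

\subsection{Relational Structures and Modular Definitions}

Structures are finite and may be multi-sorted. Thus $\cH$ has finitely many disjoint finite domains and finitely many relations, each a subset of a product of domains. The relations include the \emph{constants} $\{a\}$ for all elements $a$. Every variable ranges over a specified domain. We identify relations with predicates, and reductions are polynomial time Turing reductions.

Let $\Phi(\bx,\by)$ be a conjunction of relations of $\cH$ and equalities. The formula $\ex p\by\,\Phi(\bx,\by)$ holds for $\ba$ if the number of tuples $\bb$ satisfying $\Phi(\ba,\bb)$ is not divisible by $p$. The relations so defined make up $\ang\cH_p$. The following properties are known \cite{BK22,KB25}, and we use them freely.

\begin{lemma}\label{lem:closure}
The set $\ang\cH_p$ is closed under conjunction, identification of variables, substitution of constants, and the quantifier $\ex p$. If $\cH'$ is obtained from $\cH$ by adding finitely many relations of $\ang\cH_p$, then $\#_p\CSP(\cH')$ reduces to $\#_p\CSP(\cH)$.
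\end{lemma}

\begin{proof}
Replace $\Phi$ by $p-1$ copies with disjoint sets of quantified variables. By Fermat's little theorem, the number of witnesses becomes $1$ modulo $p$ on the defined relation and $0$ outside it. Now take any conjunction of relations of $\ang\cH_p$, possibly with repeated variables, and replace each atom by such a definition on fresh quantified variables. The number of witnesses is again $1$ or $0$ modulo $p$, according to whether the conjunction holds. Summing over some of the original variables gives closure under $\ex p$. Summing over all of them gives the reduction, in which equalities are removed by merging variables. Finally, $R(a,\by)=\ex p x\,(x\in\{a\}\wedge R(x,\by))$.
\end{proof}

\subsection{Polymorphisms and Rectangularity}\label{sec:poly}

An operation on $\cH$ acts on each domain separately, and on tuples coordinatewise. It is a \emph{polymorphism} of a set of relations if it preserves each of them. Polymorphisms preserve the constants, so they satisfy $f(a,\dots,a)=a$. A ternary operation $m$ is \emph{Mal'tsev} if $m(x,y,y)=m(y,y,x)=x$.

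View an $r$-ary operation as the tuple of its values. Then \emph{the set $P_r$ of $r$-ary polymorphisms of $\ang\cH_p$ is itself a relation in $\ang\cH_p$}; this is the indicator construction of \cite{JCG99}. Indeed, preserving a relation $R$ is a conjunction of $R$-constraints on the values, and finitely many relations suffice to exclude the finitely many operations outside $P_r$.

Split the variables of a relation $R$ into two nonempty tuples $\bx,\by$. The sets $R(\ba,\cdot)=\{\bc\mid R(\ba,\bc)\}$ are its \emph{fibres}. The relation is \emph{rectangular} if, for every such split, any two fibres are equal or disjoint. So $R$ fails to be rectangular exactly when, for some split, there are tuples with
\begin{equation}\label{equ:obstruction}
(\ba,\bc),\ (\bb,\bc),\ (\bb,\bd)\in R,\qquad(\ba,\bd)\notin R.
\end{equation}
Up to renaming the tuples, this pattern is symmetric in $\bx$ and $\by$. A Mal'tsev operation sends the first three tuples to the fourth, so every relation it preserves is rectangular.

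\subsection{Two Quoted Results}

\begin{theorem}[Bulatov and Dalmau \cite{BD06}]\label{the:BD}
If $\cH$ has a Mal'tsev polymorphism, then the decision problem $\CSP(\cH)$ is solvable in polynomial time.
\end{theorem}

The single-sorted statement implies the multi-sorted one. Take the union of the domains and add each domain as a unary relation. On triples not contained in one domain, let $m(x,y,z)$ be $x$ if $y=z$, and $z$ otherwise. Since constants are available, we can also find a solution, by fixing the variables one at a time.

\begin{theorem}[G\"obel, Lagodzinski and Seidel \cite{GLS21}]\label{the:BIS}
Let $p$ be a prime and let $\lambda,\mu\in\mathbb Z_p$ be nonzero. Given a bipartite graph $G$ with parts $U,W$, it is $\#_pP$-complete to compute
\[
Z_{\lambda,\mu}(G)=\sum_{I}\lambda^{|I\cap U|}\mu^{|I\cap W|}\in\mathbb Z_p,
\]
where $I$ ranges over the independent sets of $G$.
\end{theorem}

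\section{Automorphic Polynomials}

In this section $\cH$ has the single domain $H=\{0,1,2\}$. For a binary operation $f$ and a tuple $\bs$, write $f_\bs$ for the map $\bt\mapsto f(\bs,\bt)$. If $f$ is a $p$-automorphic polynomial, then $f_\bs$ is a bijection, so it permutes every relation that contains $\bs$ and is preserved by $f$. Let
\[
A_f=\{a\in H\mid f(a,\cdot)\text{ is not the identity}\}.
\]
We will often meet the operation
\begin{equation}\label{equ:flip}
f(0,y)=f(1,y)=y,\qquad f(2,y)=\bar y,\qquad\text{where }\ \bar0=1,\ \bar1=0,\ \bar2=2.
\end{equation}

\subsection{Existence}

\begin{proposition}\label{pro:exist}
The structure $\cH$ has a $p$-automorphic polynomial if and only if $p=2$ and $\cH$ has at most one 2-element 2-subalgebra.
\end{proposition}

Lemma~\ref{lem:necessary} gives necessity, since only one 2-element set avoids a given element of $A_f$. Lemmas~\ref{lem:none} and~\ref{lem:one} give sufficiency.

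\begin{lemma}\label{lem:necessary}
If $f$ is a $p$-automorphic polynomial of $\cH$, then $p=2$ and no 2-element 2-subalgebra meets $A_f$.
\end{lemma}

\begin{proof}
Let $a\in A_f$. The permutation $f(a,\cdot)$ fixes $a$, so it swaps the other two elements $b,c$, and $p=2$. Suppose $B(x)=\ex2\by\,\Phi(x,\by)$ contains $a$. Then $\Phi$ has a solution $\bs$ with $x=a$, and $f_\bs$ maps the solutions with $x=b$ bijectively to those with $x=c$. Hence $B$ contains both of $b,c$ or neither.
\end{proof}

\begin{lemma}\label{lem:none}
Suppose $\cH$ has no 2-element 2-subalgebra. Then $\ang\cH_2$ is closed under projections, its nonempty members have odd size, and $\cH$ has a 2-automorphic polynomial.
\end{lemma}

\begin{proof}
The nonempty fibres $R(\ba,\cdot)$ of a relation $R(\bx,z)\in\ang\cH_2$ are 2-subalgebras, so they have size 1 or 3. Hence $\exists z\,R=\ex2z\,R$, and the size of this relation has the same parity as $|R|$. The first two assertions follow by induction on arity.

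Consider the nine equations $f(a,b)=f(a,c)$, where $a,b,c\in H$ and $b<c$, as constraints on $f\in P_2$. Each of the $2^9$ subsets of these equations defines a relation in $\ang\cH_2$. This relation contains the operation $(x,y)\mapsto x$, so it has odd size. By inclusion--exclusion, the number of $f\in P_2$ that violate all nine equations is even. The operation $(x,y)\mapsto y$ is one of them, so there is another, $f$. Each $f(a,\cdot)$ is a permutation fixing $a$, and not all of them are the identity. Thus $f$ is 2-automorphic.
\end{proof}

\begin{lemma}\label{lem:one}
If $\{0,1\}$ is the only 2-element 2-subalgebra of $\cH$, then the operation \eqref{equ:flip} is a 2-automorphic polynomial of $\cH$.
\end{lemma}

\begin{proof}
Let $f$ be this operation and let $\oplus$ denote symmetric difference. Call a pair $(R,\bs)$ with $\bs\in R\in\ang\cH_2$ \emph{bad} if
\[
D=R\oplus f_\bs(R)
\]
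is nonempty. As $f_\bs$ is its own inverse, $\bt\in D$ means that exactly one of $\bt,f_\bs(\bt)$ lies in $R$. It suffices to show that there is no bad pair. Suppose $(R,\bs)$ is one of least arity $n$. The only 2-subalgebras containing $2$ are $\{2\}$ and $H$, so $n\ge2$.

Fix a coordinate $i$. Let $R_b$ and $D_b$ be the relations of arity $n-1$ obtained from $R$ and $D$ by substituting $b$ for $x_i$. Let $\bs'$ be $\bs$ without its $i$th entry, and let $g=f_{\bs'}$. The five relations
\[
R_0,\qquad R_1,\qquad R_2,\qquad R_0\oplus R_1,\qquad R_0\oplus R_1\oplus R_2
\]
belong to $\ang\cH_2$, the last two being $\ex2x_i\,(R\wedge x_i\in\{0,1\})$ and $\ex2x_i\,R$. By minimality, those that contain $\bs'$ are $g$-invariant. Symmetric differences of $g$-invariant sets are also $g$-invariant. Which of the five contain $\bs'$ is determined by $F=\{b\mid\bs'\in R_b\}$, a 2-subalgebra containing $\bs[i]$.

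\medskip
{\sc Claim 1.} If $\bs[i]=2$, then $D_2=\emptyset$ and $D_0=D_1$.
\smallskip

Here $F$ is $\{2\}$ or $H$. So $R_2$ and $R_0\oplus R_1\oplus R_2$ are $g$-invariant, and hence so is $R_0\oplus R_1$. Therefore $D_2=R_2\oplus g(R_2)$ is empty, and so is
\[
D_0\oplus D_1=(R_0\oplus g(R_1))\oplus(R_1\oplus g(R_0))=(R_0\oplus R_1)\oplus g(R_0\oplus R_1).
\]

{\sc Claim 2.} If $\bs[i]\ne2$, then $F=\{0,1\}$ and $D_0=D_1=\emptyset$.
\smallskip

Here $D_b=R_b\oplus g(R_b)$, so $R_0,R_1,R_2$ are not all $g$-invariant. This excludes $F=H$. It also excludes $F=\{\bs[i]\}$: in that case $R_{\bs[i]}$, $R_0\oplus R_1$ and $R_0\oplus R_1\oplus R_2$ are $g$-invariant, and they generate $R_0,R_1,R_2$ under $\oplus$. Hence $F=\{0,1\}$, and so $R_0,R_1$ are $g$-invariant.

\medskip
Let $i\ne j$ be two coordinates. If $\bs[i]=\bs[j]=2$, then Claim~1 gives $\bt\in D$ with $\bt[i]=\bt[j]$. If $\bs[i],\bs[j]\ne2$, then by Claim~2 every $\bt\in D$ has $\bt[i]=\bt[j]=2$. Moreover, as $F=\{0,1\}$, we can change $\bs[i]$ to $\bs[j]$ without leaving $R$ or changing $f_\bs$. In both cases identifying $x_i$ with $x_j$ gives a bad pair of smaller arity, which is impossible.

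So $n=2$, and we may assume $\bs[1]=2$ and $\bs[2]\ne2$. The claims give $(2,0),(2,1)\in R$ and $D=\{(0,2),(1,2)\}$. Thus $(c,2)\in R$ and $(\bar c,2)\notin R$ for some $c\in\{0,1\}$. The symmetric relation
\[
Q(x,y)=R(x,y)\wedge R(y,x)
\]
contains $(2,c)$ and $(c,2)$ but not $(\bar c,2)$. Hence $(Q,(2,c))$ is also a bad pair of least arity. Claim~2 applied to it gives $(2,\bar c)\in Q$, contradicting the symmetry of $Q$.
\end{proof}

\subsection{Reducing the Domain}\label{sec:reduce}

Let $f$ be a 2-automorphic polynomial of $\cH$. The domains of the multi-sorted structure $\cH^f$ are the singletons $\{a\}$, $a\in A_f$, together with $H-A_f$ if this set is nonempty. Its relations are the restrictions of the relations of $\cH$ to all products of these domains. So $\cH^f$ contains its constants, and its domains have at most two elements.

The next proof is the argument of \cite[Proposition 3.1]{BK26}, with permutations attached directly to the variables.

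\begin{proposition}\label{pro:reduce}
The problem $\#_2\CSP(\cH)$ reduces to $\#_2\CSP(\cH^f)$.
\end{proposition}

\begin{proof}
A \emph{symmetry} of an instance assigns a permutation $\pi_v\in\Sym(H)$ to each variable $v$, so that $\pi_{v_1}\times\dots\times\pi_{v_r}$ maps $R$ onto itself for each constraint $R(v_1,\dots,v_r)$. Every symmetry permutes the solutions, and every solution $\varphi$ gives the symmetry $\pi_v=f(\varphi(v),\cdot)$. The existence of a symmetry with one prescribed $\pi_v$ is a CSP over $\Sym(H)$ whose relations are constants and subgroups of powers of $\Sym(H)$. These are preserved by the Mal'tsev operation $xy^{-1}z$, so Theorem~\ref{the:BD} decides the question in polynomial time.

Process the variables $v$ in turn. Suppose the current instance has a symmetry with $\pi_v=f(a,\cdot)$ for some $a\in A_f$. Then the two values other than $a$ are taken by $v$ in equally many solutions. So adding the constraint $v\in\{a\}$ preserves the parity of the number of solutions; add it and give $v$ the domain $\{a\}$. If there is no such symmetry, no solution maps $v$ into $A_f$. In that case give $v$ the domain $H-A_f$, or answer $0$ if this set is empty.

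The set of solutions only shrinks, so at the end every solution respects all the assigned domains. Restricting the constraints to these domains gives an instance over $\cH^f$ with the same solutions.
\end{proof}

The following lemma provides the opposite reduction whenever we need it.

\begin{lemma}\label{lem:back}
If some domain of $\cH^f$ is not a 2-subalgebra of $\cH$, then $\ang{\cH^f}_2$ has a Mal'tsev polymorphism.
\end{lemma}

\begin{proof}
That domain has two elements, say $0$ and $1$. Then $A_f=\{2\}$ and $f$ is the operation \eqref{equ:flip}. By Lemma~\ref{lem:necessary}, $\cH$ has no 2-element 2-subalgebra at all, so Lemma~\ref{lem:none} applies. Let $m$ be the Mal'tsev operation that is $x+y+z \bmod 2$ on $\{0,1\}$ and trivial on $\{2\}$.

Take $\bt_1,\bt_2,\bt_3$ in a relation of $\cH^f$, obtained by restricting a relation $R$ of $\cH$. Let $J$ be the set of coordinates where $\bt_1$ and $\bt_2$ differ, and let $Q\in\ang\cH_2$ consist of the tuples of $R$ that agree with $\bt_1$ outside $J$. The maps $f_\bs$, $\bs\in Q$, commute and have order at most 2, so they generate a 2-group acting on $Q$. As $|Q|$ is odd, this group has a fixed point $\bu\in Q$.

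For $j\in J$, the projection of $Q$ onto coordinate $j$ is a 2-subalgebra containing $0$ and $1$, so it contains $2$. Thus some $f_\bs$ swaps $0$ and $1$ in coordinate $j$, which forces $\bu[j]=2$. It follows that $m(\bt_1,\bt_2,\bt_3)=f(\bu,\bt_3)\in R$.

So $m$ preserves the relations of $\cH^f$ and their conjunctions. Ignoring the coordinates with domain $\{2\}$, each nonempty conjunction is therefore an affine space over $\mathbb Z_2$. The nonempty fibres of an affine space have equal size, so applying $\ex2\by$ yields either a projection or the empty relation. Both are preserved by $m$.
\end{proof}

\begin{remark}\label{rem:definition}
The construction in \cite{BK26} chooses one $a\in A_f$ and uses the domains $\{a\}$ and $H-\{a\}$. If $|A_f|=1$, these are our domains. By Lemma~\ref{lem:necessary}, this is so whenever $H-\{a\}$ is a 2-subalgebra. That condition is a hypothesis of \cite[Corollary 3.3]{BK26}, from which the hardness part of Theorem~\ref{the:three}(1) is derived there.

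If $|A_f|\ge2$, all our domains are singletons, and $\#_2\CSP(\cH)$ is tractable by Proposition~\ref{pro:reduce}. So the tractability part of Theorem~\ref{the:three}(1) holds with either construction. The hardness part needs the correction. Take $\mathbb Z_3$ with the constants and the relation $x+y+z=1$, and let $f(x,y)=2x-y$. Solutions can be counted by Gaussian elimination. But the choice $a=2$ leaves the relation $\{100,010,001\}$ on $\{0,1\}$, and $\ex2z$ turns it into the non-rectangular relation $\{10,01,00\}$.
\end{remark}

\section{Transversals and Rectangularity}

We return to arbitrary multi-sorted structures.

\begin{lemma}\label{lem:transversals}
The structure $\cH$ has $p$-transversals in each of the following cases:
\begin{enumerate}
\item[(a)] $\cH$ is $p$-conservative;
\item[(b)] every domain of $\cH$ has at most $p$ elements;
\item[(c)] $p=2$, and $\cH$ is a 3-element structure with at least two 2-element 2-subalgebras.
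\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), choose one element from each $B_j$. In any structure, a constant is a transversal if $k=1$, and the whole domain is one if $|B_j|<p$ for all $j$. This settles (b). In case (c) it leaves only a 2-element set $B_1$ together with its complement $B_2$. Any 2-element 2-subalgebra other than $B_1$ is a transversal of these.
\end{proof}

\begin{proposition}\label{pro:binary}
If $\cH$ has $p$-transversals and all binary relations in $\ang\cH_p$ are rectangular, then $\ang\cH_p$ has a Mal'tsev polymorphism.
\end{proposition}

\begin{proof}
We first prove two claims.

\medskip
{\sc Claim 1.} Every relation in $\ang\cH_p$ is rectangular.
\smallskip

Let $R(\bx,\by)$ be a counterexample of least arity, with tuples as in \eqref{equ:obstruction}. The arity is at least 3, so by symmetry we may write $\by=(\by',z)$ with $\by'$ nonempty. Let $\bc',\bd'$ be $\bc,\bd$ without their last entries. Replacing $R$ by $R(\bx,\by)\wedge R(\bb,\by)$ preserves \eqref{equ:obstruction} and ensures $R(\ba,\cdot)\subseteq R(\bb,\cdot)$.

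By minimality, $R(\bx,\bc',z)$ and $R(\bx,\bd',z)$ are rectangular. The sets $R(\ba,\bc',\cdot)$ and $R(\bb,\bc',\cdot)$ intersect, so they are the same set $C$. The set $R(\ba,\bd',\cdot)$ is a proper subset of $D=R(\bb,\bd',\cdot)$, so it is empty. Choose a $p$-subalgebra $T$ with $|T\cap C|,|T\cap D|\not\equiv0\pmod p$: a constant if $C$ and $D$ intersect, and a transversal otherwise. Then
\[
\ex pz\,\bigl(R(\bx,\by',z)\wedge T(z)\bigr)
\]
contains $(\ba,\bc'),(\bb,\bc'),(\bb,\bd')$ but not $(\ba,\bd')$. This contradicts minimality.

\medskip
{\sc Claim 2.} The set $\ang\cH_p$ is closed under projections.
\smallskip

Let $R(\bx,z)\in\ang\cH_p$. By Claim~1, its distinct nonempty fibres $R(\ba,\cdot)$ are pairwise disjoint. If $T$ is a transversal of them, then $\exists z\,R(\bx,z)=\ex pz\,(R(\bx,z)\wedge T(z))$.

\medskip
We finish with the classical argument, see \cite{HM73,DR13}. We may assume that some domain has at least two elements. Let $I$ be the set of triples $(a,b,b)$ and $J$ the set of triples $(a,a,b)$, where $a\ne b$ lie in a common domain. By the claims, the projection of $P_3$ onto $I\cup J$ is rectangular. Consider the operations $e_i(x_1,x_2,x_3)=x_i$ in $P_3$. Since $e_1=e_2$ on $J$ and $e_2=e_3$ on $I$, some $m\in P_3$ agrees with $e_1$ on $I$ and with $e_3$ on $J$. As also $m(a,a,a)=a$, this operation is Mal'tsev.
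\end{proof}

\section{Complexity Classification: Conservative Structures}

We start with the general hardness theorem. Shrinking a non-rectangular relation to one with a single missing block is a familiar step, compare \cite{BD07,BK22}. Transversals ensure that the resulting weights are nonzero.

\begin{proof}[Proof of Theorem~\ref{the:hard}]
By Proposition~\ref{pro:binary}, $\ang\cH_p$ contains a non-rectangular binary relation. Let $R$ be one with the fewest pairs, and take $a,b,c,d$ as in \eqref{equ:obstruction}. The sets $X=R(\cdot,c)$ and $Y=R(b,\cdot)$ are $p$-subalgebras. The relation $R\cap(X\times Y)$ still satisfies \eqref{equ:obstruction}, so $R\subseteq X\times Y$ by minimality.

All the fibres $R(e,\cdot)$, $e\in X$, contain $c$. If one of them, $R(e,\cdot)$, is not contained in another, then $R(x,y)\wedge R(e,y)$ is non-rectangular, and minimality gives $R(e,\cdot)=Y$. So the fibres other than $Y$ all equal $Y_0=R(a,\cdot)$. Put $X_0=\{e\in X\mid R(e,\cdot)=Y\}$, $X_1=X-X_0$ and $Y_1=Y-Y_0$. Then
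\[
R=(X\times Y)-(X_1\times Y_1).
\]
The sets $X_0,X_1,Y_0,Y_1$ contain $b,a,c,d$, respectively. Choose a transversal $S$ of $X_0,X_1$ and a transversal $T$ of $Y_0,Y_1$. The residues $\alpha_i=|S\cap X_i|$ and $\beta_i=|T\cap Y_i|$ are nonzero in $\mathbb Z_p$.

Given a bipartite graph $G$ with parts $U,W$, take its vertices as variables. Constrain those in $U$ to $S\cap X$ and those in $W$ to $T\cap Y$, and impose $R(u,w)$ for every edge $uw$ with $u\in U$. An assignment meeting the unary constraints is a solution exactly when the vertices of $U$ sent to $X_1$ and the vertices of $W$ sent to $Y_1$ together form an independent set. So the number of solutions modulo $p$ is
\[
\alpha_0^{|U|}\,\beta_0^{|W|}\,Z_{\alpha_1/\alpha_0,\;\beta_1/\beta_0}(G).
\]
Hardness follows from Theorem~\ref{the:BIS} and Lemma~\ref{lem:closure}. Membership in $\#_pP$ is clear.
\end{proof}

The next proposition is due to Kazeminia and Bulatov \cite{KB25}. We follow their plan of discarding fibres of even size, but do so by adding unary constraints, so that Theorem~\ref{the:BD} serves as a black box.

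\begin{proposition}\label{pro:algorithm}
If $\ang\cH_2$ has a Mal'tsev polymorphism $m$, then $\#_2\CSP(\cH)$ is solvable in polynomial time.
\end{proposition}

\begin{proof}
Let $\cP$ be an instance with variables $x_1,\dots,x_n$ and solution set $R_n$. Define $R_{i-1}=\ex2x_i\,R_i$ for $i=n,\dots,1$. Since $|R_{i-1}|\equiv|R_i|\pmod2$, the sentence $R_0$ is true exactly when $|R_n|$ is odd.

Let $O_i$ be the union of those fibres $R_i(a_1,\dots,a_{i-1},\cdot)$ that have odd size; for $i=1$ the only fibre is $R_1$ itself. The set $O_i$ is the projection of $R_i\wedge R_{i-1}$ onto $x_i$, so $m$ preserves it. As $m$ preserves $R_i$, the fibres are equal or disjoint, and therefore
\[
R_{i-1}=\exists x_i\,\bigl(R_i\wedge O_i(x_i)\bigr).
\]
Let $\cP_i$ be $\cP$ with the additional constraints $O_j(x_j)$ for $j>i$. By downward induction, $R_i$ is the projection of the solution set of $\cP_i$ onto $x_1,\dots,x_i$. Every $\cP_i$ is an instance over one fixed structure, namely $\cH$ with all unary relations preserved by $m$. Theorem~\ref{the:BD} applies to this structure.

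Given $\cP_i$, we compute $O_i$, and hence $\cP_{i-1}$, as follows. For each value $a$, look for a solution of $\cP_i$ with $x_i=a$. If there is none, then $a\notin O_i$. Otherwise fix $x_1,\dots,x_{i-1}$ as in that solution, and test which values of $x_i$ still extend to a solution. These values form the unique fibre containing $a$, and $a\in O_i$ exactly when their number is odd. Finally, $R_0$ is true exactly when $\cP_0$ has a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:conservative}]
Hardness follows from Lemma~\ref{lem:transversals}(a) and Theorem~\ref{the:hard}. Tractability is Proposition~\ref{pro:algorithm}.
\end{proof}

\section{Complexity Classification: 3-Element Structures}

\begin{proof}[Proof of Theorem~\ref{the:three}]
(1) By Lemma~\ref{lem:necessary}, $p=2$. If $\ang{\cH^f}_2$ has a Mal'tsev polymorphism, Propositions~\ref{pro:reduce} and~\ref{pro:algorithm} give a polynomial time algorithm.

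Suppose it has none. Then $\#_2\CSP(\cH^f)$ is $\#_2P$-hard by Lemma~\ref{lem:transversals}(b) and Theorem~\ref{the:hard}. By Lemma~\ref{lem:back}, the domains of $\cH^f$ are 2-subalgebras of $\cH$. In an instance over $\cH^f$, replace each relation by the relation of $\cH$ it came from, and impose the domain of each variable as a unary constraint. The solutions do not change, so $\#_2\CSP(\cH^f)$ reduces to $\#_2\CSP(\cH)$ by Lemma~\ref{lem:closure}.

(2) If $p\ge3$, then $\cH$ has $p$-transversals by Lemma~\ref{lem:transversals}(b). If $p=2$, then $\cH$ has at least two 2-element 2-subalgebras by Proposition~\ref{pro:exist}, so it has 2-transversals by Lemma~\ref{lem:transversals}(c). The two assertions now follow from Theorem~\ref{the:hard} and Proposition~\ref{pro:algorithm}.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:transversals}(b), the absence of a Mal'tsev polymorphism of $\ang\cH_p$ implies hardness for every structure whose domains have at most $p$ elements. When the domains have fewer than $p$ elements, $\ex pz$ and $\exists z$ coincide for a single variable $z$. Zhou \cite[Lemma 6.1]{Zho26} uses that fact in an algorithm for exact Holant problems.
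\end{remark}

\end{document}
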